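\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Simpler control on relative sizes of iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Kravitz, and Zhang proved that the first $H$ differences $|hA|-|hB|$ can be prescribed arbitrarily, with $A,B$ finite subsets of any given infinite abelian group. We give a simpler proof, using sets whose iterated sumsets can be written down explicitly. The proof also needs less room: it realizes every sign pattern of length $H$ by sets of integers of diameter $O(H^2)$, and by subsets of a vector space over $\F_p$ of dimension $O(H)$.
\end{abstract}

\maketitle

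\section{Introduction}

\subsection{The main problem}

If $A$ is a subset of an abelian group and $h$ is a positive integer, then $hA$ stands for the set of all sums of $h$ elements of $A$, with repetition allowed. Nathanson~\cite{nathanson} asked how the sequences
\[
|A|,|2A|,|3A|,\ldots \qquad\text{and}\qquad |B|,|2B|,|3B|,\ldots
\]
can compare when $A$ and $B$ are finite. P\'eringuey and de Roton~\cite{PR} found sets of integers for which the lead changes any desired number of times. Kravitz~\cite{kravitz} showed that the first $H$ signs of $|hA|-|hB|$ can be chosen freely in every infinite abelian group. Fox, Kravitz, and Zhang then proved that the differences themselves can be chosen freely.

\begin{theorem}[\cite{FKZ}]\label{thm:main}
Given integers $m_1,\ldots,m_H$, every infinite abelian group has finite subsets $A,B$ satisfying
\begin{equation}\label{eq:goal}
|hA|-|hB|=m_h \qquad (1\le h\le H).
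\end{equation}
\end{theorem}

Throughout, $M:=\sum_h|m_h|$, and $[a,b]$ is the (possibly empty) set of integers $x$ with $a\le x\le b$. Theorem~\ref{thm:main} is derived in~\cite{FKZ} from two constructions. The first solves~\eqref{eq:goal} with subsets of $[0,60H^2M]$ having at most $2+60HM$ elements. The second solves~\eqref{eq:goal} in $\F_p^N$, for each prime $p$ and all large $N$, and the authors record the admissible dimension
\begin{equation}\label{eq:old-dimension}
N=H+\left\lceil 10\log_p\bigl(1+H^{H^3}M\bigr)\right\rceil.
\end{equation}
Nathanson~\cite{measurable} has since adapted the first construction to measurable sets of real numbers. We are not aware of any other proof of Theorem~\ref{thm:main}.

In this note we replace both constructions with simpler ones.

\subsection{Simpler constructions}

We prove the following two theorems from scratch.

\begin{theorem}\label{thm:integers}
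For all integers $m_1,\ldots,m_H$, the system~\eqref{eq:goal} has a solution with $A,B\subseteq\left[0,\,8\sum_h h|m_h|\right]$.
\end{theorem}

\begin{theorem}\label{thm:positive-char}
For all integers $m_1,\ldots,m_H$ and every prime $p$, the system~\eqref{eq:goal} has a solution with $A,B\subseteq\F_p^N$ whenever $N\ge 5H-4+\log_p(1+M)$.
\end{theorem}

The sets in Theorem~\ref{thm:integers} lie in $[0,8HM]$, so they meet both the diameter bound and the cardinality bound of~\cite{FKZ}. A short reduction, which we include, gives Theorem~\ref{thm:main}. The same constructions give its extension in~\cite{FKZ} to several sets and to finite groups.

\begin{corollary}\label{cor:many}
Fix an $H\times d$ integer matrix $(m_{h,j})$. Every abelian group that is infinite, or of sufficiently large finite order, has finite subsets $A_1,\ldots,A_d$ such that $|hA_j|-m_{h,j}$ is independent of $j$ for each $h\in[1,H]$.
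\end{corollary}

We keep the plan of~\cite{FKZ}: cut holes in one part of $A$, and let the rest of $A$ fill them gradually as $h$ grows. Filling gaps in $\Z$ with $\{0,1\}$, and placing the parts of $A$ over different basis vectors in characteristic $p$, are also ideas from that paper. We make two changes.

The first is to add a fixed set to $A$ that produces all of the unwanted sums, so that we never need to classify these sums or keep them apart. In $\Z$ the fixed set is an interval. This borrows the familiar observation that $\{0\}\cup Y\cup\{2L,2L+1,\ldots\}$ is closed under addition for every $Y\subseteq[L,2L]$ (see, e.g., \cite{zhao}). In characteristic $p$ the fixed set lies over a Hamming ball, and it removes the analysis of wrap-around modulo $p$. Hamming balls were used for the sign problem in~\cite{kravitz}.

The second change is in the holes. In $\Z$, moving one point by one step changes $|hA|$ for exactly one $h$, and by exactly $1$. (This move is a second difference, which appears in~\cite{FKZ} in the solution of a linear system. Building blocks that affect only one $h$ also occur in~\cite[Section 3]{kravitz}.) In characteristic $p$, our holes are boxes, and a box of rank $r$ has generating function exactly $(t+q)^r$ for a fixed integer $q$. The binomial theorem then does the work of the $\ell^1$-balls of graded radii, the estimates for a triangular system, and the packing argument in~\cite{FKZ}.

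\subsection{Consequences for efficiency}

Following~\cite{FKZ}, write $\nu(H)$ for the least $N$ such that every pattern in $\{-,+\}^H$ is the sequence of signs of $|A|-|B|,\ldots,|HA|-|HB|$ for some $A,B\subseteq[0,N]$. Define $\nu_p(H)$ in the same way, with $\F_p^N$ in place of $[0,N]$. Fox, Kravitz, and Zhang proved $H+1\le\nu(H)\ll H^3$ for $H\ge3$, and they proposed improving the upper bound and studying the analogue in characteristic $p$. Our constructions save a factor of $H$ in the first problem and give the order of magnitude, for fixed $p$, in the second.

\begin{corollary}\label{cor:nu}
If $H\ge2$ and $p$ is prime, then
\[
\nu(H)\le 4H(H+1) \qquad\text{and}\qquad \frac{H}{p-1}\le\nu_p(H)\le 6H.
\]
\end{corollary}

When $p$ is very large in terms of $H$, the dimension~\eqref{eq:old-dimension} can be smaller than the one in Theorem~\ref{thm:positive-char}. The integer construction covers that range, so nothing is lost.

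\begin{proposition}\label{prop:dimension}
For every prime $p$, the system~\eqref{eq:goal} has a solution in $\F_p^N$ with $N$ as in~\eqref{eq:old-dimension}.
\end{proposition}

\section{Main constructions}\label{sec:constructions}

This section contains the whole proof of Theorem~\ref{thm:main}. In each of the two model settings we find an exact formula for $|hA|$ and read off the required sets from it. We then pass to arbitrary groups.

\subsection{The integers}

Here $|hA|$ will be a constant plus a sum over gaps.

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
If $M=0$, take $A=B=\{0\}$. Otherwise put $L:=2\sum_h h|m_h|$. Any list of nonnegative integers $g_1,\ldots,g_k$ with sum $L$ is the list of \emph{gaps} $g_i=y_i-y_{i-1}$ of a sequence $L=y_0\le\cdots\le y_k=2L$. Let $Y:=\{y_0,\ldots,y_k\}$ and
\[
A:=\{0,1\}\cup Y\cup[2L,4L].
\]
Since $0\in A$, the set $hA$ contains the intervals $[2jL,4jL]$ for $1\le j\le h$, and their union is $[2L,4hL]$. A sum smaller than $2L$ has at most one summand outside $\{0,1\}$, and this summand lies in $Y$. Hence
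\begin{equation}\label{eq:sumset}
hA=[0,h]\cup\bigl(Y+[0,h-1]\bigr)\cup[2L,4hL].
\end{equation}
Outside $[L,2L-1]$, this set does not depend on the gaps. Of the $g_i$ integers in $[y_{i-1},y_i-1]$, it contains exactly the first $\min(g_i,h)$. Thus
\begin{equation}\label{eq:gaps}
|hA|=c(h,L)+\sum_{i=1}^k\min(g_i,h),
\end{equation}
where $c(h,L)$ depends only on $h$ and $L$.

Now compare the pairs of gaps $(r,r)$ and $(r-1,r+1)$. Both have sum $2r$, and
\begin{equation}\label{eq:switch}
2\min(r,h)-\min(r-1,h)-\min(r+1,h)=
\begin{cases}1&\text{if }h=r,\\ 0&\text{if }h\ne r.\end{cases}
\end{equation}
For each $r$ with $m_r>0$, use $m_r$ pairs $(r,r)$ for $A$ and $m_r$ pairs $(r-1,r+1)$ for $B$. For each $r$ with $m_r<0$, use $|m_r|$ pairs of each kind, with the roles of $A$ and $B$ exchanged. Both lists of gaps have sum $L$, so $A,B\subseteq[0,4L]$, and~\eqref{eq:goal} follows from~\eqref{eq:gaps} and~\eqref{eq:switch}.
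\end{proof}

\subsection{Positive characteristic}

We first encode several sets in a single set. Given subsets $X_1,\ldots,X_H$ of an abelian group and a nonempty $I\subseteq[1,H]$, write $X_I$ for the sumset $\sum_{i\in I}X_i$.

\begin{lemma}\label{lem:encode}
For any nonempty subsets $X_1,\ldots,X_H$ of a finite abelian group $W$, there is a set $A\subseteq\F_p^H\times W$ with
\[
|hA|=c_h-\sum_{|I|=h}|W\setminus X_I| \qquad (1\le h\le H),
\]
where $c_h$ does not depend on $X_1,\ldots,X_H$.
\end{lemma}

\begin{proof}
Let $S_h$ be the set of vectors in $\F_p^H$ with at most $h$ nonzero coordinates. Define $A\subseteq S_1\times W$ to have fiber $X_i$ over the standard basis vector $e_i$, and fiber $W$ over every other point of $S_1$, including $0$. Then $hA\subseteq S_h\times W$.

Write $v\in S_h$ as a sum of $h$ elements of $S_1$ by listing its nonzero components $v_ie_i$ and padding with zeros. If one of these summands has fiber $W$ in $A$, then the fiber of $hA$ over $v$ is $W$, since the other fibers are nonempty. If not, then $v=\sum_{i\in I}e_i$ for a set $I$ of size $h$. Such a vector has $h$ nonzero coordinates, so up to order this is its only expression as a sum of $h$ elements of $S_1$, and the fiber of $hA$ over it is $X_I$. The formula follows, with $c_h=|S_h||W|$.
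\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive-char}]
Let $U:=\F_p^2$ and $q:=|U|-1\ge3$. For $J\subseteq[1,H-1]$, define the box
\[
Q_J:=\{u\in U^{H-1}: u_i\ne0\text{ if and only if }i\in J\}.
\]
It has $q^{|J|}$ elements and is the sum of the boxes $Q_{\{i\}}$ with $i\in J$ (an empty sum being $\{0\}$). For $J,K\subseteq[1,H-1]$ and $u\in U^{H-1}$, we have
\begin{equation}\label{eq:boxes}
u-Q_J\subseteq Q_K \quad\Longleftrightarrow\quad J\subseteq K\ \text{ and }\ u\in Q_{K\setminus J}.
\end{equation}
Indeed, the inclusion can be tested one coordinate at a time. For $i\notin J$, it says that $u_i\neq0$ if and only if $i\in K$. For $i\in J$, the $i$th factor of $u-Q_J$ is $U\setminus\{u_i\}$, which never lies in $\{0\}$, and which lies in $U\setminus\{0\}$ exactly when $u_i=0$.

Put $E:=\F_p^{N-3H+2}$ and $W:=U^{H-1}\times E$, so that $\F_p^H\times W\cong\F_p^N$. A \emph{hole of rank $r$}, where $0\le r\le H-1$, is a set $Q_{[1,r]}\times\{z\}$ with $z\in E$. Given nonnegative integers $\alpha_0,\ldots,\alpha_{H-1}$ with sum less than $|E|$, let $D$ be a union of $\alpha_r$ holes of rank $r$ for each $r$, all with different values of $z$. Let $A$ be the set given by Lemma~\ref{lem:encode} for
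\[
X_i:=Q_{\{i\}}\times\{0\}\quad(i<H), \qquad X_H:=W\setminus D.
\]

If $H\notin I$, then $X_I$ does not depend on $D$. If $I=J\cup\{H\}$ with $J\subseteq[1,H-1]$, then $(u,z)\notin X_I$ exactly when $(u-Q_J)\times\{z\}\subseteq D$. By~\eqref{eq:boxes}, a hole of rank $r$ accounts for $q^{r-|J|}$ such points if $J\subseteq[1,r]$, and for none otherwise. The total over all $J$ of size $h-1$ is $\binom{r}{h-1}q^{r-h+1}$, which is the coefficient of $t^{h-1}$ in $(t+q)^r$. Therefore
\begin{equation}\label{eq:polynomial}
\sum_{h=1}^H|hA|\,t^{h-1}=C(t)-\sum_{r=0}^{H-1}\alpha_r(t+q)^r,
\end{equation}
where the polynomial $C$ does not depend on $D$.

Finally, expand $t^{h-1}=((t+q)-q)^{h-1}$ by the binomial theorem to get
\[
\sum_{h=1}^H m_ht^{h-1}=\sum_{r=0}^{H-1}\gamma_r(t+q)^r
\]
with integers $\gamma_r$ satisfying $\sum_r|\gamma_r|\le(q+1)^{H-1}M=p^{2H-2}M<|E|$. Build $A$ with $\alpha_r=\max(-\gamma_r,0)$ and $B$ with $\alpha_r=\max(\gamma_r,0)$. Subtracting the two instances of~\eqref{eq:polynomial} gives~\eqref{eq:goal}.
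\end{proof}

\subsection{Arbitrary groups}

The following reduction is that of Kravitz~\cite[Section 2.1]{kravitz}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A,B$ from Theorem~\ref{thm:integers}, and choose an integer $R\ge2$ such that $hA,hB\subseteq[0,R]$ for all $h\le H$. By Theorem~\ref{thm:positive-char}, we can choose $N\ge 1$ such that~\eqref{eq:goal} has a solution in $\F_p^N$ for every prime $p\le R$. Let $G$ be any abelian group with more than $R^{RN}$ elements.

If some $g\in G$ has order greater than $R$ (possibly infinite), then the homomorphism $n\mapsto ng$ is injective on $[0,R]$, and the images of $A$ and $B$ satisfy~\eqref{eq:goal}. Otherwise, any $R^{RN}+1$ elements of $G$ generate a finite subgroup, which is a direct product of nontrivial cyclic groups of prime-power order at most $R$. There are more than $RN$ factors, so at least $N$ of them belong to the same prime $p\le R$. Thus $G$ contains a copy of $\F_p^N$, and hence a solution of~\eqref{eq:goal}.
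\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
The reduction just given applies equally to $d$ sets, so it suffices to find the sets in the nonnegative integers and, for each $p$, in $\F_p^N$ with $N$ large. After adding a constant to all of the entries, we may assume that $0\le m_{h,j}\le b$ for some integer $b\ge1$.

In the integers, build $A_j$ from $m_{r,j}$ pairs of gaps $(r,r)$ and $b-m_{r,j}$ pairs $(r-1,r+1)$ for each $r\in[1,H]$. Every $A_j$ has $L=bH(H+1)$, so~\eqref{eq:gaps} and~\eqref{eq:switch} give the result. In $\F_p^N$, write $\sum_hm_{h,j}t^{h-1}=\sum_r\gamma_{r,j}(t+q)^r$, let $\gamma$ be the largest of the integers $\gamma_{r,j}$, and build $A_j$ with $\alpha_r=\gamma-\gamma_{r,j}$. Now~\eqref{eq:polynomial} gives the result.
\end{proof}

\section{The size of the ambient space}

It remains to prove the two statements about efficiency. Neither was used in Section~\ref{sec:constructions}.

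\begin{proof}[Proof of Corollary~\ref{cor:nu}]
For the upper bounds, apply Theorems~\ref{thm:integers} and~\ref{thm:positive-char} with every $m_h=\pm1$, and note that $\log_p(1+H)\le H$. For the lower bound, translate a nonempty set $A\subseteq\F_p^N$ so that it contains $0$. Since $A$ contains a basis of its span, $hA$ equals this span for all $h\ge(p-1)N$. So $|hA|-|hB|$ is constant in this range for any $A,B\subseteq\F_p^N$. A pattern whose last two signs differ therefore requires $H-1<(p-1)N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
The case $M=0$ is trivial, and the case $H=1$ follows from Theorem~\ref{thm:positive-char}. Let $M\ge1$ and $H\ge2$. If $p\le8H^2$, then $p\le H^5$, so
\[
N\ge H+2H^3+\log_pM\ge5H-4+\log_p(1+M)
\]
and Theorem~\ref{thm:positive-char} applies again.

If $p>8H^2$, we spread the integer construction over several rows. Let $L:=2H$ and $E:=\F_p^{N-1}$, so that $|E|\ge M$. For each $z\in E$, take a list of gaps with sum $L$ and the corresponding set $Y_z\subseteq[L,2L]$. Define
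\[
A:=\bigl(\{0,1\}\times\{0\}\bigr)\cup\bigcup_{z\in E}\bigl((Y_z\cup[2L,4L])\times\{z\}\bigr)\subseteq\Z\times E.
\]
By the argument for~\eqref{eq:sumset}, row $z$ of $hA$ is $(Y_z+[0,h-1])\cup[2L,4hL]$, together with $[0,h]$ if $z=0$. Thus $|hA|$ is the sum of $\min(g,h)$ over all gaps $g$ of all rows, plus a term that does not depend on the gaps.

The proof of Theorem~\ref{thm:integers} assigns $M$ pairs of gaps to each of $A$ and $B$, and every pair has sum at most $L$. Put these pairs in $M$ different rows, using the same row for corresponding pairs of $A$ and $B$, and complete every row with gaps equal to $1$. Then~\eqref{eq:switch} gives~\eqref{eq:goal}. For $h\le H$, all first coordinates in $hA$ and $hB$ lie in $[0,8H^2]$, so reducing them modulo $p$ gives a solution in $\F_p\times E=\F_p^N$.
\end{proof}

\section{Further questions}

The order of $\nu(H)$ is now known to lie between $H$ and $H^2$. For a sign pattern, our construction spends a length of order $h$ on the $h$th sign, so a subquadratic bound would seem to require different signs to share the same stretch of integers. Is this possible?

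The two bounds on $\nu_p(H)$ in Corollary~\ref{cor:nu} differ by a factor of order $p$. It would be interesting to know how $\limsup_{H\to\infty}\nu_p(H)/H$ depends on $p$.

\end{document}
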